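\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Hyperbolic surfaces of small diameter]{An elementary bound on the minimal diameter of a closed hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof that in every genus $g\geq 2$ there is a closed hyperbolic surface of diameter at most $\log(g)+15\log\log(g)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

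Let $\calM_g$ be the moduli space of closed orientable hyperbolic surfaces of genus $g$. Comparing areas shows that every $X\in\calM_g$ has diameter at least $\log(g)$, and Bavard \cite{Bavard} improved this by an additive constant. Budzinski, Curien and Petri \cite{BCP} showed, by gluing pairs of pants at random, that the minimal diameter is $(1+o(1))\log(g)$. Their method has since been extended to other random gluings by Mathien \cite{Mathien} and to finite covers of a given surface by Cai and Luo \cite{CaiLuo}.

Recently, Mathien and Petri \cite{MP} obtained the upper bound $\log(g)+25\log\log(g)+O(1)$, an analogue of the theorem of Bollob\'as and Fernandez de la Vega \cite{BFdlV} on random regular graphs. Their proof rests on a uniform orbit count for a family of reflection groups. They estimate the critical exponent, following McMullen \cite{McMullen}, through Patterson--Sullivan theory and bounds on small eigenvalues. They then pass to balls of finite radius by proving a sub-multiplicativity inequality.

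In this note we give a proof that needs none of these tools. It also yields a smaller constant.

\begin{thm}\label{thm:main}
There is a constant $C>0$ such that, in every genus $g\geq 2$,
\[
\min_{X\in\calM_g}\diam(X)\leq \log(g)+15\log\log(g)+C.
\]
\end{thm}

As in \cite{MP}, this bounds the \textbf{thickness} $\Theta(X)$. This is the average over $x\in X$ of the area of the smallest disk in $\HH^2$ that is centered at a lift of $x$ and projects onto $X$, divided by the area of $X$.

\begin{cor}
We have $\min_{X\in\calM_g}\Theta(X)=O(\log(g)^{15})$.
\end{cor}

\begin{proof}
Each of these disks has area at most $\pi e^{\diam(X)}$, and $X$ has area $4\pi(g-1)$.
\end{proof}

Our surfaces are those of \cite{BCP,MP}, which we describe in terms of hexagons. For $\ell>0$, let $H$ be the right-angled hexagon with three pairwise non-adjacent sides of length $\ell/2$. We call these sides \textbf{long} and the other three \textbf{short}. Take $n=2g-2$ oriented copies $H_1,\dots,H_n$ of $H$ and a uniformly random perfect matching of their $3n$ long sides. Gluing matched sides, compatibly with the orientations, gives a hyperbolic surface $F$ whose geodesic boundary is made up of the short sides. Let $S_{g,\ell}$ be the double of $F$. It is closed and orientable of area $2\pi n$, so it has genus $g$ if it is connected. Each $H_v$ forms a pair of pants with its mirror image, and these pants are glued without twist. We will show that for $\ell=4\log\log(g)$, the value used in \cite{MP}, this surface satisfies the bound of Theorem \ref{thm:main} with probability tending to $1$.

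The proof is simpler for two reasons. First, $\partial F$ is so short that at least half of all geodesic segments of the relevant length miss it, and the area that these segments sweep out gives the count we need. The estimate used here is a crude form of Crofton's formula (see \cite{Santalo}); lower bounds by area also appear, for twisted gluings, in \cite{CaiLuo}. Second, we explore the matching along two trees that are fixed in advance, instead of in order of hyperbolic distance. The probabilistic argument then involves no geometry. Its outline (two phases with few bad steps, followed by a birthday argument) comes from \cite{BFdlV,BCP}, and paths fixed in advance are also used in Cai's work on systoles \cite{Cai}.

We count hexagons in Section \ref{sec:count}, explore the matching in Section \ref{sec:explore} and deduce the theorem in Section \ref{sec:proof}. Apart from basic hyperbolic geometry, we use only that the geodesic flow of a closed surface preserves the Liouville measure.

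\section{Hexagon counting}\label{sec:count}

The hexagon $H$ has area $\pi$ and a rotational symmetry of order three. By the cosine rule for right-angled hexagons \cite[Theorem 2.4.1]{Buser}, the length $\eps$ of its short sides satisfies
\begin{equation}\label{eq:eps}
\cosh(\eps)=1+\frac{1}{\cosh(\ell/2)-1}.
\end{equation}
The diameter of a convex polygon is attained at two vertices. Any two vertices of $H$ are joined by a path along at most one long and two short sides, so
\begin{equation}\label{eq:diamH}
\diam(H)\leq \ell/2+2\eps.
\end{equation}

We encode paths of hexagons by words. Let $s$ be a long side and $\bar s$ its partner in the matching. We say that the hexagon to which $\bar s$ belongs lies \textbf{behind} $s$. We write $s\cdot +$ and $s\cdot -$ for the long sides that follow and precede $\bar s$ in the cyclic order of that hexagon. Iterating defines $s\cdot w$ for every word $w$ in the letters $+$ and $-$, with $s\cdot\varnothing=s$.

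A \textbf{pattern} is a finite set $W$ of words that is closed under taking prefixes. A hexagon is \textbf{$W$-reachable} from $H_v$ if it equals $H_v$, or lies behind $s\cdot w$ for some long side $s$ of $H_v$ and some $w\in W$. Our geometric input is the following, where the distance between two hexagons is the distance between their closest points.

\begin{prop}\label{prop:pattern}
Let $m\geq 1$ be an integer, set $R=\lceil\log(10m)\rceil$ and suppose that $\eps R\leq 1$. Then there is a pattern $W$ of $m$ words such that, for every matching and every $v$, all hexagons that are $W$-reachable from $H_v$ lie within distance $R$ of $H_v$.
\end{prop}

Let $K$ be the surface obtained by gluing copies of $H$ along their long sides according to the infinite trivalent tree, and identify $H$ with one of these copies. Being complete and simply connected with geodesic boundary, $K$ is a convex subset of $\HH^2$. It is the universal cover of every component of $F$. By the symmetry of $H$, the covering map can be chosen to preserve orientations and to send a given long side of $H$ to a given long side of a given $H_v$. The proposition therefore reduces to a count in $K$.

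\begin{lem}\label{lem:count}
If $R$ is a positive integer with $\eps R\leq 1$, then at least $\cosh(R)-1$ hexagons of $K$ lie within distance $R$ of $H$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
Fix a long side $s$ of $H\subset K$. Let $W_0$ be the set of words $w$ for which the hexagon behind $s\cdot w$ lies within distance $R$ of $H$. A path from $H$ to another hexagon of $K$ meets all the hexagons between them in the tree, so $W_0$ is closed under taking prefixes. By symmetry, $W_0$ does not depend on $s$. Lemma \ref{lem:count} thus gives
\[
1+3\cdot\#W_0\geq\cosh(R)-1\geq 5m-1,
\]
so that $\#W_0\geq m$. Let $W$ consist of $m$ shortest words of $W_0$. This is a pattern, and it has the required property because the covering maps above respect the action of words and do not increase distances.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Fix any matching and let $S$ be the double of the resulting surface $F$. The set $\partial F\subset S$ is a union of closed geodesics of total length $3n\eps$. Its closed $\frac12$-neighborhood $U$ therefore has area at most
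\[
2\sinh(1/2)\cdot 3n\eps\leq \pi n\eps=\frac{\eps}{2}\cdot\mathrm{area}(S).
\]
Let $\gamma$ be the unit speed geodesic that starts at a uniformly random point of $S$ in a uniformly random direction. By invariance of the Liouville measure, $\gamma(t)$ is uniformly distributed on $S$ for each $t$. If $\gamma([0,R])$ meets $\partial F$, then one of the $R$ points $\gamma(\frac12),\gamma(\frac32),\dots,\gamma(R-\frac12)$ lies in $U$. This has probability at most $\eps R/2\leq 1/2$.

Hence there is a point $x\in S$ at which at least half of the directions give a segment of length $R$ that misses $\partial F$. By symmetry we may assume that $x\in F$, so these segments stay in $F$. Lift them to $K\subset\HH^2$, starting from a lift of $x$ in $H$. The lifts sweep out at least half of a disk of radius $R$, that is, an area of at least $\pi(\cosh(R)-1)$. Since each hexagon has area $\pi$, they meet at least $\cosh(R)-1$ hexagons.
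\end{proof}

\section{Exploring the matching}\label{sec:explore}

This section is purely combinatorial, and ``side'' will mean ``long side''. Set
\[
p=\lceil n^{1/5}\rceil\quad\text{and}\quad q=\left\lceil 8n^{3/10}\sqrt{\log(n)}\right\rceil.
\]
Given patterns $W_1$ and $W_2$, let $B(v)$ be the set of hexagons that are $W_2$-reachable from some hexagon that is $W_1$-reachable from $H_v$.

\begin{prop}\label{prop:merge}
Let $W_1$ and $W_2$ be any patterns of $p$ and $q$ words respectively. With probability tending to $1$ as $n\to\infty$, for all $v$ and $v'$, some hexagon of $B(v)$ is equal or glued to some hexagon of $B(v')$.
\end{prop}

\begin{proof}
We assume that $n$ is large, and explore the matching from $H_v$ as follows. At the start, only $H_v$ is \textbf{discovered}. A side of a discovered hexagon is \textbf{open} if its partner has not been revealed. A \textbf{step} reveals the partner of an open side. The step is \textbf{bad} if this partner is open too. Otherwise it discovers a new hexagon. A bad step lowers the number of open sides by two, and any other step raises it by one.

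Given the past, the partner revealed at step $i$ is uniform among $3n-2i+1$ sides, of which at most $i+1$ are open. For $i\leq n/2$, the step is thus bad with conditional probability at most $i/n$. So, for $t\leq n/2$,
\begin{equation}\label{eq:bad}
\PP(\text{at least $j$ of the first $t$ steps are bad})\leq\binom{t}{j}\left(\frac tn\right)^j\leq\left(\frac{et^2}{jn}\right)^j.
\end{equation}

Given a pattern $W$ and distinct open sides $s_1,\dots,s_k$, a \textbf{round} treats these sides in turn. If $s_i$ is no longer open, we skip it. Otherwise we reveal the partners of the sides $s_i\cdot w$ for $w\in W$, shorter words first, and abandon $s_i$ as soon as a step is bad. Until that happens, each step discovers a new hexagon, so each $s_i\cdot w$ is known and open when its turn comes. A bad step makes us abandon one $s_i$ and skip at most one other. Hence, in a round with $b$ bad steps, at least $k-2b$ of the $s_i$ yield $\#W$ new hexagons each. The number of open sides at the end of the round is then at least
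\begin{equation}\label{eq:round}
k+(k-2b)\cdot\#W-2b=(k-2b)(\#W+1).
\end{equation}

The exploration consists of two rounds, in which all choices are made by a fixed rule. The first uses $W_1$ and the three sides of $H_v$. If it has two or more bad steps, we stop. Otherwise it leaves at least $p$ open sides by \eqref{eq:round}, and we run a second round with $W_2$ and $p$ of these. All discovered hexagons belong to $B(v)$.

We call the exploration \textbf{successful} if the second round takes place and has fewer than $p/4$ bad steps. By \eqref{eq:round}, it then ends with at least
\[
M=pq/2\geq 4\sqrt{n\log(n)}
\]
open sides. We apply \eqref{eq:bad} with $(t,j)=(3p,2)$, and then with $(t,j)=(3p+pq,\lceil p/4\rceil)$, for which $t^2/n=O(\log(n))$. This shows that the exploration is unsuccessful with probability at most $O(n^{-6/5})+2^{-p/4}=O(n^{-6/5})$.

Now fix $v\neq v'$, run the two explorations separately on the same matching, and condition on the sets $E$ and $E'$ of pairs that they reveal. An exploration depends only on the partners it has revealed, so we are conditioning precisely on the event that the matching contains $E\cup E'$. The remaining sides are therefore matched uniformly.

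Suppose that both explorations are successful and that they have no discovered hexagon in common. Then none of their open sides occurs in $E\cup E'$. Reveal the partners of the open sides of the first exploration one at a time. Each step uses up at most two of them, so we can make at least $M/2$ steps. Until an open side of the second exploration is hit, each step hits one with conditional probability at least $M/(3n)$. So the probability that none is hit is at most
\[
\left(1-\frac{M}{3n}\right)^{M/2}\leq \exp\left(-\frac{M^2}{6n}\right)\leq n^{-8/3}.
\]
Summing over all $v$ and over all pairs $v\neq v'$, we find that the conclusion fails with probability at most $n\cdot O(n^{-6/5})+n^2\cdot n^{-8/3}=o(1)$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

The next proposition gives Theorem \ref{thm:main} for all large $g$, since a surface of finite diameter is connected. The finitely many remaining genera are absorbed into the constant.

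\begin{prop}
There is a constant $C>0$ such that, for $\ell=4\log\log(g)$,
\[
\PP\Big(\diam(S_{g,\ell})\leq\log(g)+15\log\log(g)+C\Big)\longrightarrow 1\quad\text{as }g\to\infty.
\]
\end{prop}

\begin{proof}
Let $p$ and $q$ be as in Section \ref{sec:explore}, and set $R_1=\lceil\log(10p)\rceil$ and $R_2=\lceil\log(10q)\rceil$. By \eqref{eq:eps} we have $\eps\sim 2/\log(g)$, so $\eps R_1\to 2/5$ and $\eps R_2\to 3/5$. For large $g$, Proposition \ref{prop:pattern} thus provides patterns $W_1$ and $W_2$ of $p$ and $q$ words, with radii $R_1$ and $R_2$. Assume that the conclusion of Proposition \ref{prop:merge} holds for these patterns, which happens with probability tending to $1$.

Let $x,y\in S_{g,\ell}$. After applying the reflection in $\partial F$ if necessary, $x$ lies in some $H_v$, and $y$ lies in some $H_{v'}$ or in its mirror image $H_{v'}^*$. By the two propositions, there is a chain of seven hexagons
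\[
H_v,\quad A_1,\quad A_2,\quad A_2',\quad A_1',\quad H_{v'},\quad H_{v'}^*
\]
in which the successive distances are at most $R_1$, $R_2$, $0$, $R_2$, $R_1$ and $0$. Here $A_2\in B(v)$ and $A_2'\in B(v')$ are equal or glued to each other, and are reached through $A_1$ and $A_1'$ respectively. Using \eqref{eq:diamH} to cross each hexagon, we get
\begin{align*}
\mathrm{d}(x,y)&\leq 2(R_1+R_2)+7(\ell/2+2\eps)\\
&=2\log(pq)+14\log\log(g)+O(1)\\
&=\log(g)+15\log\log(g)+O(1).\qedhere
\end{align*}
\end{proof}

\end{document}
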